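\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ruijsenaars--Schneider Functional Equation]{Ruijsenaars--Schneider Functional Equation:\\ Integrability of the Exceptional Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An even function $f$ with
\[
\sum_{i=1}^N \frac{\partial}{\partial x_i}\prod_{j\ne i} f(x_i-x_j)=0
\]
defines a Poincar\'e invariant system of $N$ particles on a line. The solution $c+c'\wp$ gives the integrable Ruijsenaars--Schneider system. For even $N$, Byatt-Smith and Braden found a further solution $f=-\frac{d}{dx}\sqrt{\wp(x)-e_1}$. The usual integrals fail for it, and its integrability was left open. We prove two theorems.

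\begin{thm*}{\bf \ref{TC}.}
For this $f$, for its degenerations, and for every $N\geqslant 2$, the Hamiltonian $\sum_i e^{p_i}\prod_{j\ne i}f(x_i-x_j)^{1/2}$ is one of $N$ explicit independent functions in involution.
\end{thm*}

\begin{thm*}{\bf \ref{TQ}.}
In the elliptic case, for every non-torsion step and every $N\geqslant2$, the quantum Hamiltonian is one of $N$ algebraically independent commuting difference operators.
\end{thm*}

It follows that the relativistic systems of Byatt-Smith and Braden are completely integrable.
\end{abstract}

\maketitle

\section{Introduction}

Our problem comes from the relativistic mechanics of particles on a line.

Let $x_i,p_i$, $1\leqslant i\leqslant N$, be canonical coordinates with $\{x_i,p_j\}=\delta_{ij}$, and write $x_{ij}=x_i-x_j$. For an even function $f$, Ruijsenaars and Schneider \cite{RS} considered
\begin{equation}\label{HP}
H=\sum_{i}\cosh p_i\prod_{j\ne i}f(x_{ij})^{1/2},\qquad
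P=\sum_{i}\sinh p_i\prod_{j\ne i}f(x_{ij})^{1/2},\qquad B=-\sum_i x_i .
\end{equation}
The relations $\{H,B\}=P$ and $\{P,B\}=H$ always hold. The remaining relation $\{H,P\}=0$ of the Poincar\'e algebra is equivalent to the \emph{Ruijsenaars--Schneider functional equation}
\begin{equation}\label{RSeq}
\sum_{i=1}^N \frac{\partial}{\partial x_i}\prod_{j\ne i} f(x_{ij})=0 .
\end{equation}

The function $f=c+c'\wp$ solves \eqref{RSeq} for all $N$. For this solution the functions
\begin{equation}\label{Sk}
S_k=\sum_{|I|=k}\ \prod_{i\in I}e^{p_i}\prod_{i\in I,\ j\notin I}f(x_{ij})^{1/2},\qquad k=1,\dots,N,
\end{equation}
are in involution \cite{RS,R}. So here Poincar\'e invariance brings complete integrability with it. Lax pairs for this system are studied in \cite{BC}, and its quantization is constructed in \cite{R}.

Byatt-Smith and Braden \cite{BB} solved \eqref{RSeq} in a class of even meromorphic functions with prescribed real poles. For odd $N$ they found nothing else. For even $N$ they found, up to a constant factor and the numbering of the half-periods, one more family:
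\begin{equation}\label{f}
f(x)=-\frac{d}{dx}\sqrt{\wp(x)-e_1}.
\end{equation}
We call it the \emph{exceptional solution}. For $N\geqslant 3$ the function $S_2$ is not conserved for \eqref{f}. Whether the resulting systems are integrable was left open, and we know of no later answer. At stake is whether a system \eqref{HP} can be relativistic without being integrable.

We show that the exceptional systems are integrable, both classically and as difference operators. The functions $S_k$ with odd $k$ survive. For even $k$ they are replaced by new integrals of degree $2k$ in the $e^{p_i}$. The result holds for the Hamiltonian $S_1=H+P$ with any $N$, including odd $N$, where \eqref{RSeq} is not available. In the hyperbolic limit it says that the system
\[
\ddot x_i=\sum_{j\ne i}\dot x_i\,\dot x_j\,\bigl(2\coth x_{ij}-\tanh x_{ij}\bigr),\qquad i=1,\dots,N,
\]
is Liouville integrable.

Here is the plan of the paper.

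Section \ref{S2} recalls why \eqref{f} solves \eqref{RSeq} for even $N$ and why $S_2$ is not conserved.

In Section \ref{S3} we define a Poisson algebra by conditions on poles. Liouville's theorem forces the leading coefficient of any of its elements to be standard, and this implies that the algebra is commutative. In Section \ref{S4} we write down $N$ independent elements of it.

Sections \ref{S5}--\ref{S7} carry out the same plan for difference operators. The coefficients of the new operators are obtained in Section \ref{S6} from a recursion for their residues. Section \ref{S8} returns to the Hamiltonians \eqref{HP}.

Several ideas are borrowed. Describing an algebra of operators by residue conditions is due to Ginzburg, Kapranov and Vasserot \cite{GKV}. Rains \cite{Ra} developed this for elliptic difference operators, and produced such operators as global sections of sheaves. Reduction to rank one along walls is also basic in the theory of Coulomb branches \cite{BFN}. Deducing commutativity from an anti-involution is Gelfand's trick. The shape of \eqref{Qk} comes from the Cauchy--Binet expansion for a product of two Frobenius matrices, as in the Ruijsenaars chain of Zabrodin and Zotov \cite{ZZ}, with neighbouring sites differing alternately by two half-periods. The proofs below do not use results from these works.

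\section{Elliptic function solutions}\label{S2}

Let $\Lambda\subset\C$ be a lattice with half-periods $\omega_1,\omega_2,\omega_3$ and $e_j=\wp(\omega_j)$. Let $\sigma,\sigma_1,\sigma_2,\sigma_3$ be the Weierstrass sigma functions \cite[Chapter XX]{WW}. The function $\sigma_j$ is even, $\sigma_j(0)=1$, and its zeros are simple and form the set $\omega_j+\Lambda$. We have $\wp-e_j=\sigma_j^2/\sigma^2$ and $\wp'=-2\sigma_1\sigma_2\sigma_3/\sigma^3$. Hence \eqref{f} reads
\[
f=D/\sigma^2,\qquad D=\sigma_2\sigma_3 .
\]
The function $f$ is even, and $f=x^{-2}+O(1)$ at zero. It has double poles on $\Lambda$ and simple zeros on
\[
Z=(\omega_2+\Lambda)\cup(\omega_3+\Lambda)=-Z .
\]
For $\lambda\in\Lambda$, with $\eta(\lambda)$ the quasi-period of $\zeta$, we have
\begin{equation}\label{per}
\frac{\sigma(x+\lambda)^2}{\sigma(x)^2}=\frac{\sigma_1(x+\lambda)^2}{\sigma_1(x)^2}=e^{\eta(\lambda)(2x+\lambda)},\qquad f(x+\lambda)=\eps(\lambda)f(x).
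\end{equation}
Here $\eps\colon\Lambda\to\{\pm1\}$ is the nontrivial character with $\eps(2\omega_1)=1$. In particular, $\varphi=f'/f$ is an odd elliptic function.

The sigma functions are entire in $(x,e_1,e_2)$, where $e_3=-e_1-e_2$. So $f$ is also defined when some of the $e_j$ coincide. We call these cases \emph{degenerations}. For $e_1=e_2=\kappa^2/3$ we get $f=\kappa^2\cosh\kappa x/\sinh^2\kappa x$, and for $e_2=e_3$ we get $f=\wp-e_2$. Degenerations occur only in Theorem \ref{TC} and Corollary \ref{final}.

\begin{thm}[\cite{BB}]
For even $N$ the function \eqref{f} is a solution of \eqref{RSeq}.
\end{thm}

\begin{proof}
The function $\prod_jf(z-x_j)$ of $z$ has multiplier $\eps^N=1$, so it is elliptic. Its residue at $z=x_i$ is the $i$-th term of \eqref{RSeq}, and the residues add up to zero.
\end{proof}

We replace the momenta by the variables $v_i=e^{p_i}\prod_{j\ne i}f(x_{ij})^{1/2}$. Their brackets are
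\begin{equation}\label{br}
\{x_i,x_j\}=0,\qquad \{x_i,v_j\}=\delta_{ij}v_j,\qquad \{v_i,v_j\}=-v_iv_j\,\varphi(x_{ij})\quad(i\ne j).
\end{equation}
Write $v_I=\prod_{i\in I}v_i$. Then \eqref{Sk} becomes
\[
S_k=\sum_{|I|=k}v_I\prod_{i<j,\ i,j\in I}f(x_{ij})^{-1}.
\]
The flow of $S_1=\sum v_i$ is $\ddot x_i=-\sum_{j\ne i}\dot x_i\dot x_j\varphi(x_{ij})$. A constant factor in $f$ only rescales the $v_i$.

\begin{lem}
For $N\geqslant3$ we have $\{S_2,S_1\}\ne0$.
\end{lem}

\begin{proof}
By \eqref{br}, the coefficient of $v_1v_2v_3$ in $\{S_2,S_1\}$ is $E/(f(x_{12})f(x_{13})f(x_{23}))$, where $E$ is the left hand side of \eqref{RSeq} for three particles. Take $\lambda$ with $\eps(\lambda)=-1$. Along $x_{12}=\lambda$ the function $E$ equals $f'(x_{12})(f(x_{13})-f(x_{23}))$ up to a double pole. On this hyperplane $f(x_{13})=-f(x_{23})$. So $E$ has a triple pole there and is not zero.
\end{proof}

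\section{Algebra of regular functions}\label{S3}

A \emph{wall} is a hyperplane $x_{ij}=z$ in $\C^N$ with $z\in\Lambda\cup Z$. A point of a wall is \emph{generic} if it lies on no other wall. To a generic point $\xi$ of each of the following walls we attach a ring $R_\xi$.

\begin{itemize}
\item For the wall $x_{12}=z\in Z$, put $t=x_{12}-z$. Let $\cO$ be the ring of holomorphic germs at $\xi$, and set
\[
R_\xi=\cO[v_1,\dots,v_N,w],\qquad w=v_1v_2/t .
\]
\item For the wall $x_1=x_2$, put $t=x_{12}$. Let $\cO^+$ be the ring of holomorphic germs at $\xi$ that are symmetric in $x_1,x_2$, and set
\[
R_\xi=\cO^+[\alpha,\beta,v_3,\dots,v_N],\qquad \alpha=v_1+v_2,\quad \beta=t(v_1-v_2).
\]
\end{itemize}
In the second case, let $\tau$ be the transposition of $x_1$ and $x_2$. For any holomorphic germ $G$ we have
\begin{equation}\label{LG}
L_G:=v_1G+v_2G^\tau=\alpha\,\frac{G+G^\tau}{2}+\beta\,\frac{G-G^\tau}{2t}\in R_\xi,\qquad 4t^2v_1v_2=t^2\alpha^2-\beta^2\in R_\xi .
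\end{equation}

\begin{dfn}
A polynomial $F=\sum_m c_m(x)v^m$ with meromorphic coefficients on $\C^N$ is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item $F$ is invariant under permutations of the pairs $(x_i,v_i)$.
\item Each $c_m$ is $\Lambda$-periodic in each $x_i$ and holomorphic off the walls.
\item $F\in R_\xi$ for all points $\xi$ as above.
\end{enumerate}
We denote the algebra of regular polynomials by $\cA$.
\end{dfn}

\begin{lem}\label{closed}
The algebra $\cA$ is closed under the bracket \eqref{br}.
\end{lem}

\begin{proof}
Conditions (1) and (2) are preserved because $\varphi$ is odd and elliptic with poles in $\Lambda\cup Z$. For (3) it is enough to check the brackets of generators of $R_\xi$. Below $j\geqslant3$ and $\partial_i=\partial/\partial x_i$. Brackets that are not listed clearly lie in $R_\xi$.

On the wall $x_{12}=z\in Z$ the germ $\psi=\varphi(x_{12})-1/t$ is holomorphic. For $G\in\cO$ we have
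\begin{gather*}
\{G,w\}=w(\partial_1+\partial_2)G,\qquad \{v_1,v_2\}=-w(1+t\psi),\\
\{v_1,w\}=-v_1w\psi,\qquad \{v_2,w\}=v_2w\psi,\qquad \{v_j,w\}=-v_jw\bigl(\varphi(x_{j1})+\varphi(x_{j2})\bigr).
\end{gather*}

On the wall $x_1=x_2$ we have $\varphi(t)=-2/t+t\psi$ with $\psi\in\cO^+$. Note that $\alpha=L_1$ and $\beta=L_t$. For $U\in\cO^+$ and $G\in\{1,t\}$ we have
\[
\{U,L_G\}=L_{G\,\partial_1U},\qquad \{L_G,v_j\}=-v_j\,L_{G\varphi(x_{1j})}.
\]
These lie in $R_\xi$ by \eqref{LG}. Finally,
\[
\{\alpha,\beta\}=-(v_1-v_2)^2+2t\varphi(t)\,v_1v_2=-\alpha^2+2\psi\,t^2v_1v_2\in R_\xi. \qedhere
\]
\end{proof}

We order exponents $m$ lexicographically. The \emph{leading exponent} of a nonzero polynomial is the largest $m$ with $c_m\ne0$. For a symmetric polynomial it satisfies $m_1\geqslant\dots\geqslant m_N$.

\begin{lem}\label{lead}
If $F\in\cA$ has leading exponent $m$, then $c_m=\mathrm{const}\cdot\prod_{i<j}f(x_{ij})^{-m_j}$.
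\end{lem}

\begin{proof}
Put $c=c_m\prod_{i<j}f(x_{ij})^{m_j}$. We show that $c$ has no poles. Fix $i<j$. By symmetry, condition (3) holds for the pair $(i,j)$ in place of $(1,2)$.

Along a wall $x_{ij}=z\in Z$, the coefficient of $v^m$ in an element of $R_\xi$ has a pole of order at most $\min(m_i,m_j)=m_j$. The zero of $f(x_{ij})^{m_j}$ cancels it.

Now take the wall $x_i=x_j$. Collect the terms of $F$ that have exponent $m_l$ in $v_l$ for all $l\ne i,j$ and total degree $m_i+m_j$ in $v_i,v_j$. After the $v_l$ are removed, they form a polynomial $F'\in\cO^+[\alpha,\beta]$. Since $m$ is leading, $F'$ has degree at most $m_i$ in $v_i$. So it is divisible by $v_j^{m_j}$ over the field of meromorphic germs, and by symmetry it is divisible by $(v_iv_j)^{m_j}$. The polynomial $\beta^2-t^2\alpha^2=-4t^2v_iv_j$ is monic in $\beta$. Division with remainder therefore gives $F'=(t^2v_iv_j)^{m_j}G$ with $G\in\cO^+[\alpha,\beta]$. The coefficients of $G$ as a polynomial in $v_i,v_j$ are holomorphic. Hence $c_m$ vanishes to order at least $2m_j$ along the wall, which cancels the pole of $f(x_{ij})^{m_j}$.

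The function $c$ is $\Lambda$-periodic up to sign in each variable. So it is also holomorphic at generic points of the remaining walls. Thus it is holomorphic outside a set of codimension two, and hence entire. It is bounded, so it is constant.
\end{proof}

\begin{thm}\label{comm}
Any two elements of $\cA$ are in involution.
\end{thm}

\begin{proof}
Let $\iota$ be the substitution $x\mapsto-x$, $v\mapsto v$. It preserves $\cA$, because $Z=-Z$. It reverses the sign of the bracket \eqref{br}, because $\varphi$ is odd. By Lemma \ref{lead}, the leading coefficient of a nonzero element of $\cA$ is even in $x$. So zero is the only element of $\cA$ that changes sign under $\iota$.

Applied to $F-\iota F$, this gives $\iota F=F$ for every $F\in\cA$. For $F,G\in\cA$ the bracket $\{F,G\}$ then changes sign under $\iota$. It lies in $\cA$ by Lemma \ref{closed}, so it vanishes.
\end{proof}

\section{Classical integrals}\label{S4}

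For $I\subset\{1,\dots,N\}$ put $X_I=\sum_{i\in I}x_i$ and $\Delta_I=\prod_{i<j,\ i,j\in I}\sigma(x_{ij})$. For odd $k$ put $Q_k=S_k$. For even $k$ put
\begin{equation}\label{Qk}
Q_k=\sum_{|I|=|J|=k}v_Iv_J\,\frac{\sigma_1(X_I-X_J)^2\,\Delta_I^2\,\Delta_J^2}{\prod_{i\in I,\ j\in J}D(x_{ij})}.
\end{equation}
The sets $I$ and $J$ may intersect, and $D(0)=1$.

\begin{lem}\label{Qreg}
The polynomials $Q_1,\dots,Q_N$ are regular.
\end{lem}

\begin{proof}
Symmetry is clear, and the coefficients are holomorphic off the walls $x_{ij}\in Z$.

\emph{Periodicity.} For odd $k$, a variable $x_r$ occurs in $0$ or $k-1$ factors $f^{-1}$ of a term of $S_k$. Both numbers are even, so the term is periodic.

Let $k$ be even. Each factor $\sigma^2$, $\sigma_1^2$ or $D$ in \eqref{Qk} is evaluated at a linear form $\ell(x)$ with coefficients $0,\pm1$. By \eqref{per}, the shift $x_r\mapsto x_r+\lambda$ multiplies this factor by the exponential of $\eta(\lambda)/\lambda$ times the increment of $\ell^2$. These exponentials cancel, since
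\[
(X_I-X_J)^2+\sum_{i<j\ \text{in}\ I}x_{ij}^2+\sum_{i<j\ \text{in}\ J}x_{ij}^2-\sum_{i\in I,\ j\in J}x_{ij}^2=0 .
\]
Each factor $D$ that depends on $x_r$ also contributes $\eps(\lambda)$. There are $0$, $k$ or $2(k-1)$ such factors, an even number.

\emph{The walls $x_{12}=z\in Z$.} A term of $S_k$ has at most a simple pole, and only if it is divisible by $v_1v_2$. The order of the pole of a term of \eqref{Qk} is at most the number of true statements among
\[
\text{``$1\in I$ and $2\in J$''},\qquad\text{``$2\in I$ and $1\in J$''}.
\]
If one is true, then $v_1v_2$ divides $v_Iv_J$. If both are true, then $(v_1v_2)^2$ does. So every term lies in $R_\xi$.

\emph{The wall $x_1=x_2$.} Consider a sum $\sum_{|I|=k}v_I\Delta_I^2K(x_I)$, where $K$ is a symmetric function of $k$ variables that is holomorphic near all the points $\xi_I$. Group the terms according to $I'=I\setminus\{1,2\}$. Up to the factor $v_{I'}$, a group is
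\begin{itemize}
\item an element of $\cO^+$, if $|I'|=k$;
\item an element $L_G$, if $|I'|=k-1$;
\item an element of $t^2v_1v_2\,\cO^+$, if $|I'|=k-2$.
\end{itemize}
By \eqref{LG} the sum lies in $R_\xi$. Its coefficients in $\cO^+$ depend holomorphically on any parameters of $K$. The function $S_k$ is such a sum, with $K=\prod_{i<j}D(y_i-y_j)^{-1}$. For \eqref{Qk}, use the kernel
\[
K(y,y')=\sigma_1\Bigl(\sum y_i-\sum y_j'\Bigr)^2\Big/\prod_{i,j}D(y_i-y'_j).
\]
It is symmetric in each group of variables and holomorphic near all the points $(\xi_I,\xi_J)$. Apply the argument first to $y$, with $y'$ as a parameter, and then to $y'$.
\end{proof}

\begin{thm}\label{TC}
Let $f$ be the exceptional solution \eqref{f} or any of its degenerations, and let $N\geqslant2$. The functions $Q_1=S_1,Q_2,\dots,Q_N$ are in involution and functionally independent.
\end{thm}

\begin{proof}
For a lattice $\Lambda$, involutivity follows from Lemma \ref{Qreg} and Theorem \ref{comm}. The brackets $\{Q_k,Q_l\}$ depend analytically on $(e_1,e_2)$, so they also vanish for the degenerations.

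In all cases the leading term of $Q_k$ is
\[
\Bigl(v_1\cdots v_k\prod_{i<j\leqslant k}f(x_{ij})^{-1}\Bigr)^{d_k},
\]
with $d_k=1$ for odd $k$ and $d_k=2$ for even $k$. The leading exponents form a triangular matrix with diagonal $d_1,\dots,d_N$. So in
\[
\det\bigl(\partial Q_k/\partial p_j\bigr)=\det\bigl(v_j\,\partial Q_k/\partial v_j\bigr)
\]
the leading term is $d_1\cdots d_N$ times the product of the leading terms of the $Q_k$. The determinant is therefore not identically zero.
\end{proof}

The $Q_k$ are real when $x_i$, $v_i$, $e_1$ and $e_2e_3$ are real. For $f=\cosh x/\sinh^2x$, formula \eqref{Qk} holds with $\sigma=\sinh$, $\sigma_1=1$ and $D=\cosh$, since the Gaussian factors cancel.

\section{Algebra of regular difference operators}\label{S5}

Fix a step $q\in\C$ with $nq\notin\Lambda$ for all $n\geqslant1$. For $m\in\Z^N$ let $T^m$ be the shift $x\mapsto x+qm$, and let $\bu_1,\dots,\bu_N$ be the standard basis of $\Z^N$. Put
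\[
f_q(x)=\frac{D(x)}{\sigma(x-q/2)\,\sigma(x+q/2)} .
\]
This function is even and has multiplier $\eps$. Its poles are simple and lie on $\pm q/2+\Lambda$. We write $\rho=D(q/2)/\sigma(q)$ for its residue at $q/2$. Let $a$ be a meromorphic function with
\begin{equation}\label{a}
a(x)\,a(-x-q)=f_q(x+q/2).
\end{equation}
The \emph{quantum Hamiltonian} is
\begin{equation}\label{Hq}
\widehat S_1=\sum_{i=1}^N\prod_{j\ne i}a(x_{ij})\,T^{\bu_i}.
\end{equation}
The operator of Ruijsenaars \cite{R} is obtained in the same way, with $D(x)$ replaced by $\sigma(x-\gamma)\sigma(x+\gamma)$. Its function $f_q$ has trivial multiplier.

For $m\in\Z^N$ define
\[
M_m=A_m(x)\,T^m,\qquad A_m=\prod_{i\ne j}\ \prod_{0\leqslant s<m_i-m_j}a(x_{ij}+sq).
\]
For $m,m'\in\Z^N$ and an ordered pair $(i,j)$ write $d=m_i-m_j$ and $d'=m'_i-m'_j$. Pairing the factors by \eqref{a} gives
\begin{equation}\label{prod}
M_mM_{m'}=\Gamma_{m,m'}M_{m+m'},\qquad
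\Gamma_{m,m'}=\prod_{(i,j):\ d>0>d'}\ \ \prod_{\max(0,d+d')\leqslant s<d}f_q\bigl(x_{ij}+(s+\tfrac12)q\bigr).
\end{equation}
Thus the algebra of finite sums $\sum c_m(x)M_m$ with meromorphic coefficients does not depend on the choice of $a$.

Replacing $s$ by $s-d-d'$ in \eqref{prod} shows that $\Gamma_{m,m'}(-x-qm-qm')=\Gamma_{m',m}(x)$. Hence
\begin{equation}\label{star}
\bigl(c(x)M_m\bigr)^*=c(-x-qm)\,M_m
\end{equation}
defines a linear involution with $(FG)^*=G^*F^*$.

We now choose a convenient $a$. Let $h$ be a meromorphic function whose divisor consists of simple poles on $q/2+\Lambda$ and a simple zero at one point of each pair $\pm z$ in $Z$. Then $f_q(x)=h(x)h(-x)e^{2g(x)}$ with $g$ even and entire. Put $a(x)=(he^g)(x+q/2)$. This function satisfies \eqref{a}. Its poles are simple and form the set $\Lambda$, and its zeros lie in $Z-q/2$. So it has a pole at $0$, and it is finite and nonzero at all other points of $q\Z$.

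In the rest of the paper a \emph{wall} is a hyperplane $x_{ij}=z$ with $z\in\Lambda+q\Z$ or $z\in Z+q/2+q\Z$. Let $\xi$ be a point with $\xi_1=\xi_2$ that lies on no other wall. Let $\cO_\xi$ be the space of holomorphic germs along the discrete set $\xi+q\Z^N$ that are symmetric in $x_1,x_2$.

\begin{dfn}
A finite sum $F=\sum_{m\geqslant0}c_m(x)M_m$ is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item $F$ commutes with permutations of the variables.
\item The poles of $c_m$ lie on the hyperplanes $x_{ij}\in\Lambda+q\Z$, and for $\lambda\in\Lambda$
\[
c_m(x+\lambda\bu_i)=\eps(\lambda)^{\nu_i(m)}c_m(x),\qquad \nu_i(m)=\sum_{j\ne i}\min(m_i,m_j).
\]
\item $F$ maps $\cO_\xi$ to itself for every $\xi$ as above.
\end{enumerate}
We denote the set of regular operators by $\cA_q$.
\end{dfn}

The set $\cA_q$ is an algebra. Conditions (1) and (3) clearly pass to products. So does (2), because the poles of $\Gamma_{m,m'}$ lie on the hyperplanes $x_{ij}\in\Lambda+q\Z$, and exactly $\nu_i(m+m')-\nu_i(m)-\nu_i(m')$ of its factors depend on $x_i$.

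For $d\in\Z$ put $m^{(d)}=(m_2-d,\ m_1+d,\ m_3,\dots,m_N)$.

\begin{lem}\label{res}
Let $F=\sum b_mT^m$ commute with permutations. Condition {\rm(3)} holds if and only if, for all $m$ and $d$, the functions
\[
(x_{12}-dq)\,b_m\qquad\text{and}\qquad b_m+b_{m^{(d)}}
\]
are holomorphic at the points of the wall $x_{12}=dq$ that lie on no other wall.
\end{lem}

\begin{proof}
The points in question are exactly the points $y$ of the sets $\xi+q\Z^N$. Fix one, with $y_1-y_2=dq$, and put $t=x_{12}-dq$. For $t=0$ the transposition of the first two coordinates exchanges $x+qm$ and $x+qm^{(d)}$. So for $u\in\cO_\xi$ the difference $u(x+qm)-u(x+qm^{(d)})$ is divisible by $t$. The stated conditions thus make $Fu$ holomorphic at $y$. It is symmetric because $F$ and $u$ are.

Conversely, take germs $u$ that vanish at all points of $\xi+q\Z^N$ except $y+qm$ and $y+qm^{(d)}$. The choice $u=1$ at these points shows that $b_m+b_{m^{(d)}}$ is holomorphic. If $m^{(d)}=m$, this is all we need. Otherwise we may also take $u(x+qm)=t$ and $u(x+qm^{(d)})=-t$, which shows that $t(b_m-b_{m^{(d)}})$ is holomorphic.
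\end{proof}

\begin{lem}\label{leadq}
If $F\in\cA_q$ has leading exponent $m$, then $c_m$ is constant.
\end{lem}

\begin{proof}
We have $m_1\geqslant\dots\geqslant m_N$ and $b_m=c_mA_m$. Fix $i<j$. By symmetry, Lemma \ref{res} applies to the pair $(i,j)$ in place of $(1,2)$. So $b_m$ has at most a simple pole along $x_{ij}=dq$.

If there is a pole, then $m^{(d)}\ne m$ and $m^{(d)}$ occurs in $F$. The exponent obtained from $m^{(d)}$ by exchanging the entries $i$ and $j$ occurs as well. Since $m$ is leading, we get $m_j-d\leqslant m_i$ and $m_i+d\leqslant m_i$. Together with $m^{(d)}\ne m$, this gives
\[
-(m_i-m_j)<d\leqslant0 .
\]
For exactly these $d$ the function $A_m$ has a simple pole along $x_{ij}=dq$. For all other $d$ it has neither a zero nor a pole there.

So $c_m$ has no poles on the walls $x_{ij}\in q\Z$. By condition (2) it is entire and periodic up to sign, and hence constant.
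\end{proof}

\begin{thm}\label{commq}
If $F,G\in\cA_q$ satisfy $F^*=F$ and $G^*=G$, then $FG=GF$.
\end{thm}

\begin{proof}
The commutator $C=FG-GF$ lies in $\cA_q$ and satisfies $C^*=-C$. If $C\ne0$, its leading coefficient is a nonzero constant by Lemma \ref{leadq}. By \eqref{star}, the involution does not change a constant coefficient. This is a contradiction.
\end{proof}

\section{Recursion for residues}\label{S6}

\begin{lem}\label{Cr}
There are meromorphic functions $C_0=1$ and $C_r(x_1,\dots,x_{2r})$, $r\geqslant1$, with the following properties.
\begin{enumerate}
\item $C_r$ is symmetric, even, and invariant under a common translation of all variables.
\item $C_r(x+\lambda\bu_i)=\eps(\lambda)^{r+1}C_r(x)$ for $\lambda\in\Lambda$.
\item The poles of $C_r$ are at most simple and lie on the hyperplanes $x_j-x_i\in q+\Lambda$.
\item On the hyperplane $x_2=x_1+q$ we have
\begin{equation}\label{rec}
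(x_2-x_1-q)\,C_r=\rho\prod_{j=3}^{2r}f_q(x_{1j}+q/2)\cdot C_{r-1}(x_3,\dots,x_{2r}).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $r$. Let $X$ be the quotient of $(\C/\Lambda)^{2r}$ by the diagonal. Since the number of variables is even, the multipliers in (2) define a flat line bundle $L$ on the complex torus $X$. For $i\ne j$ let $Y_{ij}\subset X$ be the divisor $s_{ij}=0$, where $s_{ij}=x_j-x_i-q$. Let $Y$ be the union of all the $Y_{ij}$.

Denote the right hand side of \eqref{rec} by $R_{12}$, and define $R_{ij}$ by permuting the variables. The multiplier of $R_{12}$ in $x_j$, $j\geqslant3$, is $\eps\cdot\eps^r$. It is periodic under a common shift of $x_1$ and $x_2$. So $R_{12}$ is a meromorphic section of $L$ on $Y_{12}$. Its poles are at most simple. They lie on the intersections of $Y_{12}$ with $Y_{1j}$, $Y_{j2}$ and $Y_{jl}$, where $j,l\geqslant3$.

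We claim that the polar parts $R_{ij}/s_{ij}$ define a section of $L(Y)|_Y$. The hypersurface $Y$ is Cohen--Macaulay, so sections extend across subsets of codimension two in $Y$. It is therefore enough to consider generic points of the intersections of two components. Since $q$ is not torsion, $Y_{12}$ does not meet $Y_{21}$, and no sum $\pm q\pm q\pm q$ lies in $\Lambda$. So at such a point exactly two components meet, and they are transversal. For $Y_{12}$ and $Y_{ij}$ the condition to check is
\[
s_{ij}R_{12}=s_{12}R_{ij}\qquad\text{on } Y_{12}\cap Y_{ij}.
\]
Up to renumbering there are three cases.
\begin{itemize}
\item Let $(i,j)=(3,4)$. By \eqref{rec} for $C_{r-1}$ and the evenness of $f_q$, both sides equal
\[
\rho^2f_q(x_{13}+q/2)f_q(x_{13}-q/2)\prod_{l\geqslant5}f_q(x_{1l}+q/2)f_q(x_{3l}+q/2)\cdot C_{r-2}(x_5,\dots,x_{2r}).
\]
\item Let $(i,j)=(1,3)$ or $(3,2)$. The transposition $(2\,3)$, respectively $(1\,3)$, exchanges the two sides and fixes every point of the intersection. So the two sides agree.
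\item Let $(i,j)=(2,3)$ or $(3,1)$. Both $R_{12}$ and $R_{ij}$ are holomorphic at a generic point of the intersection, so both sides vanish.
\end{itemize}
This proves the claim.

The section is invariant under the symmetric group. It is also invariant under $x\mapsto-x$, since $f_q$ and $C_{r-1}$ are even. The obstruction to lifting it to a section of $L(Y)$ on $X$ is a class in $H^1(X,L)$, invariant under the symmetric group.

If $r$ is even, then $L$ is a nontrivial flat unitary line bundle, and $H^1(X,L)=0$; see \cite[Section 8]{M}. If $r$ is odd, then $L$ is trivial. In this case $H^1(X,L)$ is the space of forms $\sum c_i\,d\bar x_i$ with constants $c_i$ satisfying $\sum c_i=0$, and it has no nonzero invariants. So a lift exists in both cases. Its average over permutations and $x\mapsto-x$ is the required function $C_r$.
\end{proof}

\section{Quantum integrals}\label{S7}

Write $\one_I=\sum_{i\in I}\bu_i$. For $1\leqslant k\leqslant N$ put
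\[
\widehat Q_k=\sum_{|I|=k}M_{\one_I}\quad(k\text{ odd}),\qquad
\widehat Q_k=\sum_{\substack{I\cap J=\varnothing\\ 2|I|+|J|=2k}}C_{|J|/2}(x_J)\,M_{2\cdot\one_I+\one_J}\quad(k\text{ even}).
\]
In particular, $\widehat Q_1$ is the Hamiltonian \eqref{Hq}.

\begin{thm}\label{TQ}
Let $\Lambda$ be a lattice, let $q$ be non-torsion modulo $\Lambda$, and let $a$ be any meromorphic solution of \eqref{a}. For every $N\geqslant2$ the operators $\widehat Q_1,\dots,\widehat Q_N$ commute and are algebraically independent.
\end{thm}

\begin{proof}
By \eqref{prod} we may use the function $a$ chosen in Section \ref{S5}. We have $\widehat Q_k^*=\widehat Q_k$, because $C_r(-x_J-q)=C_r(x_J)$. By Theorem \ref{commq}, commutativity will follow once we check that the $\widehat Q_k$ are regular. Condition (1) is clear.

\emph{Condition (2).} The poles of the coefficients are where they should be. For odd $k$ the numbers $\nu_i(\one_I)$ equal $0$ or $k-1$, so they are even. For even $k$ let $m=2\cdot\one_I+\one_J$ with $|J|=2r$ and $|I|=k-r$. If $i\notin J$, then $\nu_i(m)$ is even and the coefficient does not depend on $x_i$. If $i\in J$, then $\nu_i(m)=k+r-1\equiv r+1\pmod 2$, as in Lemma \ref{Cr}.

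\emph{Condition (3).} We use Lemma \ref{res}. Among the walls $x_{12}=dq$, the function $b_m=c_mA_m$ can have poles only on the following ones, and they are simple:
\[
\begin{array}{c|c|c|c|c}
(m_1,m_2)&\ |m_1-m_2|=1\ &\ (2,0)\ &\ (0,2)\ &\ (1,1),\ k\text{ even}\ \\ \hline
d&0&0,\ -1&0,\ 1&\pm1
\end{array}
\]
For $d=0$ the function $b_m+b_{m^{(0)}}$ is symmetric in $x_1,x_2$ and has at most a simple pole along $x_1=x_2$. So it has no pole there. The case $d=1$ follows from the case $d=-1$ by symmetry.

It remains to take even $k$, $d=-1$, and the pair
\[
m=(1,1,m_3,\dots,m_N),\qquad m'=m^{(-1)}=(2,0,m_3,\dots,m_N).
\]
Let $J$ be the set of indices $j$ with $m_j=1$, let $|J|=2r$, and let $J'=J\setminus\{1,2\}$. We compare the factors of $A_m$ and $A_{m'}$ that involve an index $j\geqslant3$ together with $1$ or $2$, on the wall $x_2=x_1+q$.
\begin{itemize}
\item If $m_j=0$, they are $a(x_{1j})a(x_{2j})$ and $a(x_{1j})a(x_{1j}+q)$, and these are equal.
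\item If $m_j=2$, they are $a(x_{j1})a(x_{j2})$ and $a(x_{j2})a(x_{j2}+q)$, and these are equal.
\item If $m_j=1$, they are $1$ and $a(x_{1j})a(x_{j2})=f_q(x_{1j}+q/2)$.
\end{itemize}
The function $A_{m'}$ also contains the factor $a(x_{12})a(x_{12}+q)$. With $s=x_2-x_1-q$ it equals $a(-q-s)a(-s)$, and by \eqref{a} its residue in $s$ is $-\rho$. Therefore the residue of $b_m+b_{m'}$ is
\[
A_m\Bigl(\operatorname*{Res}_{s=0}C_r(x_J)-\rho\prod_{j\in J'}f_q(x_{1j}+q/2)\cdot C_{r-1}(x_{J'})\Bigr).
\]
It vanishes by \eqref{rec}. So the $\widehat Q_k$ are regular, and they commute.

The leading exponent of $\widehat Q_k$ is $d_k(\bu_1+\dots+\bu_k)$, and leading exponents add under multiplication. So distinct monomials in the $\widehat Q_k$ have distinct leading exponents. This proves algebraic independence.
\end{proof}

\section{Poincar\'e invariant systems}\label{S8}

\begin{cor}\label{final}
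Let $N$ be even.
\begin{itemize}
\item For the exceptional solution \eqref{f} and its degenerations, the Poincar\'e invariant system \eqref{HP} is Liouville integrable. The functions $Q_1,\dots,Q_N$ form a complete set of integrals in involution for both $H$ and $P$.
\item Under the assumptions of Theorem \ref{TQ}, the operators $\widehat Q_1,\dots,\widehat Q_N$ commute with both light-cone Hamiltonians $\widehat S_{1}=\sum_iM_{\bu_i}$ and $\widehat S_{-1}=\sum_iM_{-\bu_i}$.
\end{itemize}
\end{cor}

\begin{proof}
We have $H+P=S_1=Q_1$ and $H-P=S_{N-1}/S_N$. Since $N$ is even, $S_{N-1}=Q_{N-1}$ and $S_N^2=Q_N$. So $H$ and $P$ are functions of the $Q_k$, and Theorem \ref{TC} applies.

Similarly, $\widehat S_{-1}=\widehat Q_{N-1}T^{-(1,\dots,1)}$. The shift $T^{(1,\dots,1)}$ commutes with every $\widehat Q_k$, because their coefficients are translation invariant. Now apply Theorem \ref{TQ}.
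\end{proof}

Together with \cite{RS,R}, this shows that every Poincar\'e invariant system in the list of \cite{BB} is completely integrable. The quantum statements are identities between difference operators; we make no claim about self-adjointness or spectra.

\end{document}
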